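\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\dist}{\operatorname{dist}}
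\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Regulous functions on real algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every finite $k$, the real locus of a separated algebraic space of finite type over $\R$ is $k$-regulously isomorphic to a regulous closed subset of some $\R^N$. The strong Nullstellensatz, Cartan's Theorems A and B, and the description of zero sets as closed constructible sets therefore hold without any affineness hypothesis, for instance on real Moishezon manifolds. For an abstract regulous variety, each of Theorems A and B is equivalent to the Hausdorff property. We also give optimal bounds for $N$ when $k=0$ and in the compact smooth case.

\medskip
\noindent\textsc{Titre et résumé en français.} \textbf{Fonctions régulues sur les espaces algébriques réels.} Le lieu réel d'un espace algébrique séparé de type fini est une variété $k$-régulue affine, quel que soit $k$ fini. Le Nullstellensatz et les Théorèmes A et B y sont donc valables.
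\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regular functions on real algebraic varieties satisfy neither Hilbert's Nullstellensatz nor Cartan's Theorems A and B. Fichou, Huisman, Mangolte and Monnier \cite{FHMM} recovered all three by passing to rational functions of class $\mathcal C^k$. Their theorems concern affine varieties, a restriction which is unavoidable in complex geometry. The purpose of this article is to remove it over the reals. It is enough that the space be separated, and it need not even be locally affine.

Let us recall the setting. Throughout, $k$ is a natural number. A function on $\R^a$ is \emph{$k$-regulous} if it is of class $\mathcal C^k$ and is regular on a nonempty Zariski open set. The zero sets of such functions are the constructible sets which are closed in the Euclidean topology. We call them \emph{regulous closed sets}. With the sheaf of functions that are locally restrictions of $k$-regulous functions, they are, up to isomorphism, the \emph{affine $k$-regulous varieties}.

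The real locus of a quasi-projective variety is affine, but natural constructions leave this class. The total space of a line bundle on $\R^2$ can be a non-affine real algebraic variety (see \cite[\S4.2]{KZ}). Contractions and quotients produce algebraic spaces, in which a real point may have no affine neighbourhood. These spaces matter for the topology of real loci: by a theorem of Koll\'ar \cite{Ko}, every closed connected $3$-manifold is the real locus of a rational Moishezon threefold, although this is false for smooth projective rational threefolds.

We first consider abstract $k$-regulous varieties, obtained by gluing finitely many affine ones. Theorem A, Theorem B and affineness are each equivalent to the Euclidean topology being Hausdorff (Theorem~\ref{abstract}). This part is elementary.

We then come to the main result (Theorem~\ref{main}).
\begin{quote}
\emph{The real locus of any separated algebraic space of finite type over $\R$ is an affine $k$-regulous variety. The Nullstellensatz and Theorems A and B hold on it, and its closed constructible subsets are the zero sets of its global $k$-regulous functions.}
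\end{quote}
No assumption is made on singularities or compactness. For an affine scheme our sheaf is that of \cite{FHMM}. For a smooth space its global sections are the rational functions of class $\mathcal C^k$ (Proposition~\ref{smooth}). The conclusions fail for $k=\infty$, already on $\R^2$ \cite[Example~12.1.5]{BCR}, and separation of the algebraic space cannot be replaced by the Hausdorff property of its real locus (Example~\ref{bugeye}).

Since there are no affine open sets to glue, we proceed differently. From an étale chart we build a quasi-affine scheme $W$ over the space, whose points are truncated linear forms on the fibres of the chart. The normalized trace is a section of $W$ over each stratum where the chart has constant degree. We correct these sections, one stratum at a time, into a $k$-regulous section over the whole real locus.

We end with the embedding dimension (Theorem~\ref{embed}). A space of dimension $d$ embeds in $\R^{2d+1}$ if $k=0$ or if it is smooth, and in $\R^{2d}$ if it is smooth with compact real locus. The first bound is optimal for $k=0$, and the second when $d$ is a power of $2$. As an application, every closed connected $3$-manifold has a rational regulous model of class $\mathcal C^k$ in $\R^5$.

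\medskip
The theorems of \cite{FHMM} have been carried over to Henselian valued fields by Nowak \cite{No}, to Nash regulous functions by Kucharz \cite{Ku}, and to functions with constructible graph over real closed fields by Campesato, Monnier and Savi \cite{CMS}. These works change the field or the functions, and the spaces remain embedded in affine space. We work over $\R$ only. Abstract regulous varieties were defined, for $k=0$, by Kucharz and Zieli\'nski \cite{KZ}. Their results imply that the total space of a regulous vector bundle on an affine base is affine, which is the closest earlier case of Theorem~\ref{abstract} known to us. Extension from a subvariety to the ambient space is due to Koll\'ar and Nowak \cite{KN} for $k=0$, and to Banecki \cite{Ba} for nonsingular varieties and all $k$. We use Banecki's theorem only in Proposition~\ref{smooth}.

Several devices are borrowed. The rational cut-off in Lemma~\ref{cutoff} comes from \cite{KN}. Theorem~\ref{abstract} is an analogue of Robson's embedding theorem for semialgebraic spaces \cite{Ro}. The scheme $W$ plays the part of Jouanolou's affine torsor \cite{Jo}, and its construction from a coherent piece of the algebra of a chart is in the spirit of Gross \cite{Gr}. Lemma~\ref{compress} uses Tikhonov's regularized least squares.

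\section{Regulous varieties}

\subsection*{Affine regulous varieties}

The words compact, continuous and locally bounded refer to the Euclidean topology. We write $\SR^k(V)$ for the ring of $k$-regulous functions on $V$, $\Z(\cdot)$ for zero sets and $\I(\cdot)$ for vanishing ideals. A map to $\R^n$ is $k$-regulous if its coordinates are. Let $F\subseteq V\subseteq\R^a$ be regulous closed sets. We use the following results, with the numbering of \cite{FHMM}.

\begin{itemize}
\item[(R1)] The regulous closed sets are the closed sets of a noetherian topology. They are exactly the sets $\Z(f)$ with $f\in\SR^k(\R^a)$ (4.3, 4.4, 6.4).
\item[(R2)] A $k$-regulous map is semialgebraic, and is regular on each member of a finite partition into Zariski locally closed sets. Composites of $k$-regulous maps are $k$-regulous (3.1, 4.1, 4.14).
\item[(R3)] A $k$-regulous function on $V\setminus F$ extends to one on $\R^a\setminus F$ (5.37).
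\item[(R4)] If $f\in\SR^k(V)$ and $g$ is $k$-regulous on $V\setminus\Z(f)$, then $f^eg$, extended by zero, lies in $\SR^k(V)$ for large $e$ (5.1 and (R3)).
\item[(R5)] Every ideal $I\subseteq\SR^k(V)$ satisfies $\I(\Z(I))=\Rad(I)$. The functor of global sections is an equivalence from quasi-coherent sheaves on $V$ to $\SR^k(V)$-modules. These sheaves are generated by their global sections and have no higher cohomology (5.24, 5.46, 5.47).
\end{itemize}
The open set $V\setminus\Z(f)$ is again affine, being isomorphic to the graph of $1/f$.

We also use three facts from \cite[\S2.6]{BCR}. Let $S\subseteq\R^a$ be closed and semialgebraic, and let $f$ be continuous and semialgebraic on $S$.
\begin{itemize}
\item[(S1)] A locally bounded semialgebraic function on $S$ is bounded by a polynomial $c(1+|x|^2)^e$.
\item[(S2)] If $g$ is continuous and semialgebraic on $S\setminus\Z(f)$, then $f^eg$ extends continuously by zero for large $e$.
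\item[(S3)] If $g$ is continuous and semialgebraic on $S$ and vanishes on $\Z(f)$, then $g^e=fu$ for some $e\ge1$ and some continuous $u$.
\end{itemize}

\subsection*{Two lemmas of {\L}ojasiewicz type}

In this subsection $F\subseteq V\subseteq \R^a$ are regulous closed sets. We fix nonnegative $\delta,\varphi\in\SR^k(\R^a)$ with $\Z(\delta)=F$ and $\Z(\varphi)=V$.

\begin{lem}\label{cutoff}
Let $u\colon V\setminus F\to\R^n$ be $k$-regulous. Let $\rho\ge0$ be continuous and semialgebraic on $\R^a$, with $|u|<\rho$ on $V\setminus F$. Then $u$ has a $k$-regulous extension $\hat u$ to $\R^a\setminus F$ such that $|\hat u|\le\rho+\eta$, where $\eta$ is continuous on $\R^a$ and vanishes on $F$.
\end{lem}

\begin{proof}
Extend $u$ to $\R^a\setminus F$ by (R3). The function $\max(|u|-\rho,0)$ vanishes near $V\setminus F$. It therefore equals $\varphi\psi$, with $\psi\geq0$ continuous and semialgebraic on $\R^a\setminus F$. By (S2), $\eta=\delta^e\psi$ extends continuously by zero for some $e$. Put
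$$
\hat u=\frac{\delta^e}{\delta^e+\varphi}\,u .
$$
Then $\hat u=u$ on $V\setminus F$, and $|u|\le\rho+\varphi\psi$ gives $|\hat u|\le\rho+\eta$.
\end{proof}

In the next lemma it is essential that $m$ does not depend on $H$.

\begin{lem}\label{uniform}
Let $u\colon V\setminus F\to\R^n$ be $k$-regulous, and bounded on $K\setminus F$ for every compact $K\subseteq V$. Let $j_1,\dots,j_r\in\SR^k(V)$ vanish on $F$. There is an integer $m\geq1$ such that, for every monomial $j^\alpha$ of degree $m$ and every polynomial $H$ on $\R^n$, the function $j^\alpha\cdot(H\circ u)$, extended by zero, is $k$-regulous on $V$.
\end{lem}

\begin{proof}
We may assume that $F\ne V$. By (S1) and Lemma~\ref{cutoff}, $u$ has a $k$-regulous extension $\hat u$ to $\R^a\setminus F$ which is bounded on bounded sets. By (S2) there is an integer $b$ such that the derivatives of $\hat u$ of order at most $k$ are $O(\delta^{-b})$ near each point of $F$.

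The derivatives of $H$, evaluated at $\hat u$, are bounded on bounded sets. By the chain rule, the derivatives of $H\circ\hat u$ of order at most $k$ are $O(\delta^{-bk})$. Put $c=bk+k+2$. Then the derivatives of $\delta^c\cdot(H\circ\hat u)$ of order at most $k$ are $O(\delta^2)$. If $k\geq1$, then $\delta$ is locally Lipschitz, so $\delta^2=o(\dist(\cdot,F))$. In all cases the extension of $\delta^c\cdot(H\circ\hat u)$ by zero is of class $\mathcal C^k$, hence $k$-regulous.

The integer $c$ does not depend on $H$. By (R4), there is $e\geq1$ with $j_i^e\in\delta^c\SR^k(V)$ for all $i$. Take $m=re$.
\end{proof}

\begin{cor}\label{power}
If $g\colon V\to\R$ is continuous, vanishes on $F$ and is $k$-regulous on $V\setminus F$, then some positive power of $g$ is $k$-regulous on $V$.
\end{cor}

\begin{proof}
Write $g^e=\delta u$ by (S3). Apply Lemma~\ref{uniform} with $j_1=\delta$ and $H(t)=t^m$.
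\end{proof}

\subsection*{Abstract regulous varieties}

As in \cite{KZ}, a \emph{$k$-regulous variety} is a topological space with a sheaf of real functions, having a finite open cover by affine $k$-regulous varieties. No separation axiom is imposed. The Euclidean topologies of the affine pieces glue together. A sheaf of modules is \emph{quasi-coherent} if it is so on these pieces. By (R4), this is the case for the ideal sheaf of a closed subset.

\begin{thm}\label{abstract}
Let $k$ be a natural number and $X$ a $k$-regulous variety. The following are equivalent.
\begin{enumerate}
\item The Euclidean topology of $X$ is Hausdorff.
\item $X$ is affine.
\item Every regulous closed subset of $X$ is the zero set of an element of $\SR^k(X)$.
\item Every quasi-coherent sheaf on $X$ is generated by its global sections.
\item $H^i(X,\SF)=0$ for every quasi-coherent sheaf $\SF$ and every $i>0$.
\end{enumerate}
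\end{thm}

\begin{proof}
By (R1) and (R5), (2) implies (3), (4) and (5). Each of these three conditions gives a global function separating two given points $x\ne y$. For (4), use the ideal sheaf of $\{y\}$, and for (5) that of $\{x,y\}$. So each of them implies (1).

Assume (1). Cover $X$ by finitely many open sets $U_i$, with isomorphisms $\phi_i$ onto regulous closed subsets of $\R^{a_i}$. Let $g_i=1/(1+|\phi_i|^2)$ on $U_i$, and $g_i=0$ elsewhere. For $\eps>0$ the set $\{g_i\ge\eps\}$ is compact, hence Euclidean closed in $X$. So $g_i$ is continuous. Apply Corollary~\ref{power}, and then (R4), on each $U_j$. We obtain a power $h_i$ of $g_i$ such that $h_i$ and $h_i\phi_i$, extended by zero, are $k$-regulous on $X$.

Let $\Phi=(h_i,h_i\phi_i)_i\colon X\to\R^N$. Write $z=(t_i,y_i)_i$ for the coordinates, and let $O_i=\{t_i\ne0\}$. Then $\Phi^{-1}(O_i)=U_i$ and
$$
\Phi(X)\cap O_i=\bigl\{z\in O_i : y_i/t_i\in\phi_i(U_i),\ z=\Phi(\phi_i^{-1}(y_i/t_i))\bigr\}.
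$$
This set is regulous closed in $O_i$, and on it $\Phi$ has the $k$-regulous inverse $z\mapsto\phi_i^{-1}(y_i/t_i)$. Thus $\Phi$ is an isomorphism onto a closed subset of the affine variety $\bigcup O_i$.
\end{proof}

\section{Real algebraic spaces}

\subsection*{The sheaf of $k$-regulous functions}

Unless otherwise indicated, schemes and algebraic spaces are quasi-separated and of finite type over $\R$. Let $\X$ be an algebraic space and $X=\X(\R)$. The space $\X$ has a finite stratification by affine schemes, and every morphism from the spectrum of any field to $\X$ factors through an affine scheme étale over $\X$ \cite[II.6]{Kn}.

A subset of $X$ is Euclidean open if its inverse image in $T(\R)$ is open for every morphism $T\to\X$ with $T$ an affine scheme. For separated spaces this topology is Hausdorff and compatible with products, closed immersions give closed embeddings, and étale morphisms give local homeomorphisms \cite[\S5]{Co}.

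A subset of $X$ is \emph{constructible} if it is a Boolean combination of real loci of closed subspaces. It is \emph{regulous closed} if it is also Euclidean closed. By (R1), a decreasing sequence of regulous closed sets is stationary on each affine stratum. These sets are therefore the closed sets of a noetherian topology.

\begin{dfn}\label{def}
A function $f$ on a regulous open set $O\subseteq X$ is \emph{$k$-regulous} if, for every affine scheme $T$ and every morphism $t\colon T\to\X$, the function $f\circ t$ is $k$-regulous on $t^{-1}(O)\subseteq T(\R)$.
\end{dfn}

These functions form a sheaf $\SR^k_X$. They are continuous, and their zero sets are constructible, as one sees on the affine strata. If $\X$ is an affine scheme, we recover the sheaf of \cite{FHMM}, by (R2).

\subsection*{Linear forms on the fibres of a chart}

Assume now that $\X$ is separated. Choose a surjective étale morphism $p\colon Y\to\X$, where $Y$ is a closed subscheme of $\A^n=\Spec\R[y]$. Since $\X$ is separated, $Y\to\X\times\A^n$ is a closed immersion. Hence $p$ is affine, and
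$$
p_*\SO_Y=\SO_\X[y]/\I
$$
for a sheaf of ideals $\I$. Let $P_D\subset\R[y]$ be the space of polynomials of degree at most $D$, and put $\I_D=\I\cap(\SO_\X\otimes P_D)$. By noetherianity, $\I_e$ generates $\I$ for some $e$.

By the existence of degree bounds in Hilbert's Nullstellensatz \cite{He}, we can fix $D\ge e$ with the following property: if a subspace $L\subseteq P_e\otimes\C$ has no common zero in $\C^n$, then $1$ is in the span of $P_{D-e}\cdot L$. Put
$$
\SM=(\SO_\X\otimes P_D)/\I_D\subseteq p_*\SO_Y,
$$
and let $E$ be the dual of $P_D$, which we also regard as an affine space.

Let $W\subseteq\X\times E$ be the closed subspace whose $T$-points are the pairs $(t,\lambda)$, where $t\colon T\to\X$ is a morphism and $\lambda\colon t^*\SM\to\SO_T$ is a linear form with $\lambda(1)=1$. Let $\pi\colon W\to\X$ be the projection.

\begin{prop}\label{quasiaffine}
The algebraic space $W$ is a quasi-affine scheme.
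\end{prop}

\begin{proof}
For $x\in\X(\C)$, let $L_x\subseteq P_e\otimes\C$ be the image of $x^*\I_e$. Its zero set is the fibre $p^{-1}(x)\subset\C^n$. Since $P_{D-e}\I_e\subseteq\I_D$, every $\lambda$ with $(x,\lambda)\in W(\C)$ vanishes on $P_{D-e}\cdot L_x$.

Suppose that $(x,\lambda)$ and $(x',\lambda)$ lie in $W(\C)$, with $x\ne x'$. The two fibres of $p$ are disjoint, so $L_x+L_{x'}$ has no common zero. By the choice of $D$ we get $\lambda(1)=0$, a contradiction.

Thus $W\to E$ is injective on complex points, hence quasi-finite. It is also separated. By Zariski's main theorem for algebraic spaces \cite[II.6.15]{Kn}, it is quasi-affine.
\end{proof}

A quasi-affine scheme has an affine open subscheme containing all its real points. Indeed, if it is the complement of $\{g_1=\dots=g_s=0\}$ in an affine scheme, one inverts $\sum g_i^2$. We may therefore regard
$$
V=W(\R)
$$
as a real algebraic set. Every morphism of schemes to $W$ induces a regular map to $V$.

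\begin{lem}\label{lift}
Let $t\colon T=\Spec A\to\X$ be a morphism, and let $B$ be the ring of $T\times_\X Y$. There are an integer $q$, an element $b\in E\otimes A$ and an $A$-linear map $C\colon A^q\to E\otimes A$ with the following properties.
\begin{enumerate}
\item The formula $(w,\xi)\mapsto(t(w),\,b(w)+C(w)\xi)$ defines a morphism $T\times\A^q\to W$.
\item Let $\mathfrak a\subseteq A$ be an ideal and $\tau\colon B\to A/\mathfrak a$ an $A$-linear map with $\tau(1)=1$. There is $\xi\in A^q$ such that $(b+C\xi)(f)\equiv\tau(f)\bmod\mathfrak a$ for all $f\in P_D$.
\end{enumerate}
\end{lem}

\begin{proof}
The $A$-module $B$ is flat and $t^*\SM$ is finitely presented. By Lazard's theorem \cite{La}, the natural map between them factors as
$$
t^*\SM\xrightarrow{\ \alpha\ }A^q\xrightarrow{\ \beta\ }B .
$$
Let $v=\alpha(1)$. The coordinates of $v$ generate the unit ideal of $B$, hence that of $A$ by faithful flatness. Choose $c\in A^q$ with $\langle c,v\rangle=1$, and define $b$ and $C$ by
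$$
(b+C\xi)(f)=\bigl\langle \xi+(1-\langle\xi,v\rangle)c,\ \alpha(f)\bigr\rangle .
$$
This linear form factors through the pullback of $\SM$ and takes the value $1$ at $1$, which proves (1). For (2), let $\xi_i$ lift the image under $\tau\circ\beta$ of the $i$-th basis vector. Then $\langle\xi,\alpha(f)\rangle\equiv\tau(f)$ for all $f$, and in particular $\langle\xi,v\rangle\equiv1$.
\end{proof}

\begin{cor}\label{test}
Every morphism from an affine scheme to $\X$ lifts to $W$. The map $\pi\colon V\to X$ has a continuous section near every point of $X$. A function $f$ on a regulous open subset of $X$ is $k$-regulous if and only if $f\circ\pi$ is.
\end{cor}

\begin{proof}
Take $\xi=0$ in Lemma~\ref{lift}. The second assertion follows by lifting an étale chart with a real point above the given point. The third follows from the first and (R2).
\end{proof}

\subsection*{Smooth spaces}

This subsection is not needed for the main theorem.

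\begin{lem}\label{factor}
If $\X$ is smooth, every morphism from an affine scheme $T$ to $\X$ factors through a smooth affine scheme.
\end{lem}

\begin{proof}
Write $T=\Spec\R[z]/I$, and let $\hat A$ be the $I$-adic completion of the polynomial ring $\R[z]$. By smoothness, the morphism extends compatibly to all the schemes $\Spec\R[z]/I^m$. Bhatt's theorem \cite[Theorem~4.1]{Bh} states that $\X(\hat A)=\varprojlim\X(\hat A/I^m)$ for a quasi-compact quasi-separated algebraic space. So the morphism extends to $\Spec\hat A$. The ring $\hat A$ is regular, hence a filtered colimit of smooth $\R$-algebras by Popescu's theorem \cite{Po}. As $\X$ is of finite presentation, the morphism factors through the spectrum of one of them.
\end{proof}

\begin{prop}\label{smooth}
Let $\X$ be smooth and separated. A function $f$ on the manifold $X$ is $k$-regulous if and only if it is of class $\mathcal C^k$ and is regular on the real points of a dense open subscheme.
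\end{prop}

\begin{proof}
The condition is necessary, as one sees on étale charts and, by (R2), on a dense open subscheme. For smooth affine schemes, its sufficiency is Banecki's theorem \cite[Theorem~1.1]{Ba}.

Suppose that $f$ satisfies the condition. By Lemma~\ref{factor}, it is enough to consider $t\colon T\to\X$ with $T$ smooth, affine and irreducible. The function $f\circ t$ is of class $\mathcal C^k$. The generic point of $T$, and hence a dense open subscheme $T'$, lifts to an affine étale chart of $\X$. The pullback of $f$ to this chart is $k$-regulous by the affine case. So $f\circ t$ is $k$-regulous on $T'(\R)$, and in particular rational. The affine case, applied to $T$, finishes the proof.
\end{proof}

\section{Nullstellensatz and Theorems A and B}

Let $\X$ be separated, and keep the notation $p$, $E$, $W$, $\pi$, $V$. Fix a Euclidean norm on $E$.

\subsection*{Compressing the fibres}

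\begin{lem}\label{compress}
There is a regular map $R\colon V\to V$ with $\pi\circ R=\pi$, such that $R(\pi^{-1}(K))$ is relatively compact in $V$ for every compact $K\subseteq X$.
\end{lem}

\begin{proof}
Let $T\subseteq W$ be an affine open subscheme containing the real points, so that $V=T(\R)$ is closed in some $\R^a$. Apply Lemma~\ref{lift} to $\pi|_T$.

For $y\in Y(\C)$, let $\lambda_y\in E$ be the form $f\mapsto\operatorname{Re}f(y)$. Let $w\in V$ with $p(y)=\pi(w)$. Part (2) of the lemma, applied to the maximal ideal of $w$ and to the real part of evaluation at $(w,y)$, gives
\begin{equation}\label{eq.ev}
\lambda_y\in b(w)+C(w)\R^q .
\end{equation}
For $x\in X$, let $\nu(x)$ be the minimum of $|\lambda_y|^2$ over the complex points $y$ above $x$. The function $\nu\circ\pi$ is semialgebraic. It is locally bounded, because $(T\times_\X Y)(\C)\to T(\C)$ is a surjective local homeomorphism. By (S1), there is a polynomial $\rho=c(1+|w|^2)^l$, with $c>0$ and $l\geq1$, such that $\rho>\nu\circ\pi$ on $V$. Put
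$$
\beta(x)=\min\{\rho(w): w\in V,\ \pi(w)=x\}.
$$
Then $\beta>\nu$. The function $\beta$ is locally bounded, since $\pi$ has local continuous sections. It is lower semicontinuous, since each set $\{\beta\le s\}=\pi(\{\rho\le s\})$ is compact and $X$ is Hausdorff. Finally, $\beta\circ\pi$ is semialgebraic, since $V\times_XV$ is an algebraic set.

For $w\in V$ and $\eps>0$, put
$$
\mu(w,\eps)=\min_{\xi\in\R^q}\bigl(|b(w)+C(w)\xi|^2+\eps|\xi|^2\bigr).
$$
The minimum is attained at
$$
\xi(w,\eps)=-\bigl(C(w)^{\mathsf T}C(w)+\eps\,\mathrm{Id}\bigr)^{-1}C(w)^{\mathsf T}b(w).
$$
So $\mu$ is continuous, semialgebraic and nondecreasing in $\eps$. By \eqref{eq.ev}, its limit as $\eps\to0$ is at most $\nu(\pi(w))$. The inequality $\mu(w,\eps)<\beta(\pi(w))$ thus holds for small $\eps$. For such an $\eps$ it persists near $w$, by lower semicontinuity. Hence
$$
\eps_0(w)=\sup\{\eps\in(0,1]:\mu(w,\eps)<\beta(\pi(w))\}
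$$
is a positive semialgebraic function, and $1/\eps_0$ is locally bounded. By (S1), there is a regular function $\eps$ on $V$ with $0<\eps<\eps_0$. Define
$$
R(w)=\bigl(\pi(w),\ b(w)+C(w)\,\xi(w,\eps(w))\bigr).
$$
This is a regular map to $V$, by Lemma~\ref{lift}(1). The squared norm of its second component is less than $\beta(\pi(w))$. Since $\beta$ is bounded on $K$, and $V$ is a closed subspace of $X\times E$, the lemma follows.
\end{proof}

\subsection*{A regulous section}

\begin{thm}\label{section}
Let $k$ be a natural number. The map $\pi\colon V\to X$ has a $k$-regulous section.
\end{thm}

\begin{proof}
For a separated étale morphism of finite type, the number of points in the geometric fibres is lower semicontinuous, and the morphism is finite if this number is constant \cite[18.2.8]{EGA}. Let $\U_i\subseteq\X$ be the open subspace over which $p$ has at least $i$ geometric points, and let $U_i=\U_i(\R)$. Then $\U_1=\X$, and $\U_i$ is empty for large $i$. We construct a $k$-regulous section over $U_i$ by descending induction on $i\geq1$. Let $\sigma'$ be one over $U_{i+1}$.

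Choose an affine open subscheme $T=\Spec A$ of $\pi^{-1}(\U_i)$ containing its real points, and put $V_i=T(\R)\subseteq\R^a$. Let $\J$ be the ideal sheaf in $\U_i$ of the reduced complement of $\U_{i+1}$. Let $j_1,\dots,j_r$ generate the ideal $J=\J A$. Their zero set in $V_i$ is $F=\pi^{-1}(U_i\setminus U_{i+1})$.

\emph{Choice of the order.} The map
$$
u\colon V_i\setminus F\longrightarrow V_i\times V_i\subseteq\R^{2a},\qquad u(w)=\bigl(w,\ R(\sigma'(\pi(w)))\bigr),
$$
is $k$-regulous. Let $K\subseteq V_i$ be compact. By Lemma~\ref{compress}, the closure of $R(\pi^{-1}(\pi(K)))$ is compact, and it lies in $\pi^{-1}(\pi(K))\subseteq V_i$. So $u$ is bounded on $K\setminus F$. Let $m$ be the integer given by Lemma~\ref{uniform} for $u$ and $j_1,\dots,j_r$.

\emph{Lifting the trace to order $m$.} Let $\cS\subseteq\U_i$ be the closed subspace defined by $\J^m$. Over $\cS$, the morphism $p$ is finite étale of degree $i$. The normalized trace $f\mapsto\frac1i\operatorname{Tr}(f)$, for $f\in P_D$, defines a morphism $\theta\colon\cS\to E$. The trace commutes with base change, so we may apply Lemma~\ref{lift}(2) to $\mathfrak a=J^m$ and $\tau=\frac1i\operatorname{Tr}$. We obtain a morphism $\lambda\colon T\to E$ such that $(\pi,\lambda)$ maps $T$ into $W$, and
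\begin{equation}\label{eq.trace}
\lambda=\theta\circ\pi\quad\text{on the scheme }\Spec A/J^m .
\end{equation}

Consider the closed subscheme $Q=T\times_\X T$ of $T\times T$, with coordinates $(w,w')$. By \eqref{eq.trace}, the two pullbacks of $\lambda$ agree on $Q\times_{\U_i}\cS$. The ideal of this subscheme of $Q$ is generated by the $j^\alpha(w)$ with $|\alpha|=m$. Hence there are polynomial maps $H_\alpha\colon\R^{2a}\to E$ such that
\begin{equation}\label{eq.diff}
\lambda(w')=\lambda(w)+\sum_{|\alpha|=m}j^\alpha(w)\,H_\alpha(w,w')
\end{equation}
whenever $w,w'\in V_i$ have the same image in $X$.

\emph{The new section.} Define $s\colon U_i\to E$ by
$$
s(x)=
\begin{cases}
\lambda(R(\sigma'(x)))&\text{if }x\in U_{i+1},\\
\theta(x)&\text{if }x\in U_i\setminus U_{i+1}.
\end{cases}
$$
In both cases $s(x)=\lambda(w)$ for some $w\in V_i$ above $x$. So $\sigma(x)=(x,s(x))$ belongs to $V$, and $\sigma$ is a section of $\pi$ over $U_i$. By \eqref{eq.trace} and \eqref{eq.diff},
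$$
s\circ\pi=\lambda\ \text{ on }F,\qquad
s\circ\pi=\lambda+\sum_{|\alpha|=m}j^\alpha\cdot(H_\alpha\circ u)\ \text{ on }V_i\setminus F .
$$
By the choice of $m$, the map $s\circ\pi$ is $k$-regulous on $V_i$.

Therefore $w\mapsto(w,s(\pi(w)))$ is a $k$-regulous map from $V_i$ to the real locus of $T\times_\X W$, which is a closed subscheme of $T\times E$. Its composite with the second projection to $W$ is $\sigma\circ\pi$. Thus $\sigma\circ\pi$ is $k$-regulous, and so is $\sigma$ by Corollary~\ref{test}.
\end{proof}

\subsection*{Separated spaces are affine}

\begin{lem}\label{retract}
Let $t\colon T\to\X$ be a morphism with $T$ affine, and let $\sigma\colon X\to T(\R)$ be a $k$-regulous section of $t$. Then $\sigma(X)$ is regulous closed, and $\sigma$ is an isomorphism of ringed spaces from $(X,\SR^k_X)$ onto the affine $k$-regulous variety $\sigma(X)$.
\end{lem}

\begin{proof}
The set $\sigma(X)$ is defined by the $k$-regulous equations $\sigma(t(w))=w$. If $F\subseteq X$ is regulous closed, so is $\sigma(F)=\sigma(X)\cap t^{-1}(F)$. Conversely, $\sigma^{-1}(\Z(g))=\Z(g\circ\sigma)$ is regulous closed for every $k$-regulous $g$. By (R1), $\sigma$ is a homeomorphism onto its image for the regulous topologies.

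If $f$ is $k$-regulous on an open set $O\subseteq X$, then $f\circ\sigma^{-1}$ is the restriction of $f\circ t$ to $\sigma(O)$, so it is $k$-regulous. The converse follows from (R2).
\end{proof}

\begin{thm}\label{main}
Let $k$ be a natural number and $\X$ a separated algebraic space of finite type over $\R$. Then $X=\X(\R)$ is an affine $k$-regulous variety. In particular:
\begin{enumerate}
\item \textup{(Nullstellensatz)} $\I(\Z(I))=\Rad(I)$ for every ideal $I\subseteq\SR^k(X)$.
\item \textup{(Theorem A)} Every quasi-coherent $\SR^k_X$-module is generated by its global sections, and $H^0$ is an equivalence from such sheaves to $\SR^k(X)$-modules.
\item \textup{(Theorem B)} $H^i(X,\SF)=0$ for every quasi-coherent $\SR^k_X$-module $\SF$ and every $i>0$.
\item The sets $\Z(f)$, for $f\in\SR^k(X)$, are exactly the Euclidean closed constructible subsets of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
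Apply Lemma~\ref{retract} to the section of Theorem~\ref{section} and to an affine open subscheme of $W$ containing the real points. Then use (R1) and (R5).
\end{proof}

Together with Theorem~\ref{abstract}, this gives the following criterion.

\begin{cor}
Let $\X$ be a scheme of finite type over $\R$, or more generally an algebraic space of finite type covered by separated open subspaces. Then each of the assertions \textup{(2)}, \textup{(3)}, \textup{(4)} of Theorem~\ref{main} holds if and only if $\X(\R)$ is Hausdorff in the Euclidean topology.\qed
\end{cor}

For arbitrary algebraic spaces, the Hausdorff property is not enough.

\begin{ex}\label{bugeye}
Let $Y$ be the disjoint union of two affine lines, with coordinates $s$ and $t$. Define $u\colon Y\to\A^1$ by $u=s^2$ on the first and $u=-t^2$ on the second. Let $\X$ be the quotient of $Y$ by the étale equivalence relation which identifies two points when $u$ takes the same nonzero value at them. It consists of the open subscheme $\A^1\setminus\{0\}$ and two further points $0_s$, $0_t$. Its real locus is the disjoint union of $[0,\infty)$ and $(-\infty,0]$, which is Hausdorff.

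A $k$-regulous function $f$ on $X$ is a rational function of $u$ on $\R\setminus\{0\}$. Its two one-sided limits at $0$ are $f(0_s)$ and $f(0_t)$. They are finite, hence equal. So $\{0_s\}$ is closed and constructible but is not a zero set, and $X$ is not affine.
\end{ex}

\section{Embeddings in low dimension}

By a \emph{closed $k$-regulous embedding} of $X$ in $\R^N$ we mean an isomorphism of $k$-regulous varieties onto a regulous closed set. In particular, the inverse map must extend $k$-regulously to $\R^N$.

Let $\X$ be separated of dimension $d$. By Theorem~\ref{section}, there are an affine scheme $T\subseteq\A^a$ and a morphism $t\colon T\to\X$ with a $(k+2)$-regulous section $\sigma$ on real points. By Lemma~\ref{retract}, we may identify $X$ with $\sigma(X)\subseteq\R^a$. Let $Z\subseteq\A^a$ be its Zariski closure, which has dimension at most $d$.

If $\X$ is smooth, we take $T$ smooth, using Lemma~\ref{factor}. Then $X$ is a $\mathcal C^{k+2}$ submanifold of $T(\R)$, and $r=\sigma\circ t$ is a $(k+2)$-regulous retraction onto it.

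\subsection*{An inversion lemma}

\begin{lem}\label{inverse}
Let $N>d$, and let $\Phi\colon\R^a\to\R^N$ be a polynomial map. Assume that $\Phi|_X$ is proper and injective, and that $\Phi(z)\notin\Phi(X)$ for every non-real $z\in Z(\C)$. If $k\ge1$, assume also that $\X$ is smooth and that $\Phi|_X$ is an immersion. Then $\Phi|_X$ is a closed $k$-regulous embedding.
\end{lem}

\begin{proof}
Put $M=\Phi(X)$, and let $G\colon M\to X$ be the inverse map. The set $M$ is Euclidean closed and $G$ is continuous.

\emph{The inverse is regular on strata.} Let $S\subseteq X$ be a nonempty constructible set. Its Zariski closure has a smooth irreducible open subscheme $Z_1$ with $\emptyset\ne Z_1(\R)\subseteq S$. The real points are Zariski dense in $Z_1$. After shrinking $Z_1$, the map $\Phi$ is smooth from $Z_1$ onto a smooth irreducible locally closed subscheme $Z_2\subseteq\A^N$. It is injective on real points, so it is étale. After shrinking $Z_2$, it is also finite. By hypothesis, the geometric fibre through a real point consists of that point alone. Hence $Z_1\to Z_2$ is an isomorphism. By noetherian induction, $M$ is a finite union of Zariski locally closed sets on which $G$ is regular. In particular, $M$ is regulous closed.

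\emph{A continuous extension.} Following \cite{KN}, we show by noetherian induction that, for every regulous closed $M'\subseteq M$, the map $G|_{M'}$ has a continuous extension to $\R^N$ which is $k$-regulous off $M'$. This is clear if $M'$ is empty. Otherwise, there is a regulous closed set $M''\subsetneq M'$ such that $G$ is regular on $M'\setminus M''$. Let $h''$ be an extension for $M''$.

The map $u=G-h''$ is continuous and semialgebraic on $M'$, zero on $M''$, and $k$-regulous on $M'\setminus M''$. Extend $|u|$ to a nonnegative continuous semialgebraic function on $\R^N$ \cite[\S2.6]{BCR}, and add a nonnegative equation of $M''$. This gives a function $\rho$ as in Lemma~\ref{cutoff} which vanishes on $M''$. The resulting extension $\hat u$ tends to zero at $M''$, and $h''+\hat u$ is the required extension for $M'$.

Let $h_0$ be the extension obtained for $M$. It is continuous and rational, so the proof is complete if $k=0$.

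\emph{Newton's iteration.} Let $k\ge1$. Extend $r$ to a $(k+2)$-regulous map on $\R^a$, and let $\omega$ be a tuple of generators of the ideal of $T$. The map
$$
\phi(y,h)=\bigl(\Phi(h)-y,\ r(h)-h,\ \omega(h)\bigr),\qquad (y,h)\in\R^N\times\R^a,
$$
vanishes exactly on the graph $\Gamma$ of $G$. Its partial differential $L=\partial_h\phi$ is injective at the points of $\Gamma$. Indeed, a vector in the kernel is tangent to $T(\R)$ and fixed by $dr$, so it is tangent to $X$, and $\Phi|_X$ is an immersion. The map
$$
\Psi(y,h)=h-\bigl(L^{\mathsf T}L+|\phi|^2\,\mathrm{Id}\bigr)^{-1}L^{\mathsf T}\phi
$$
is therefore defined everywhere and is $(k+1)$-regulous. On $\Gamma$ we have $\Psi(y,h)=h$ and $\partial_h\Psi=0$.

Put $\Psi_0(y,h)=h$ and $\Psi_{m+1}(y,h)=\Psi(y,\Psi_m(y,h))$. Then $\partial_h\Psi_m$ is a product of $m$ matrices of class $\mathcal C^k$ vanishing on $\Gamma$. For $m\geq k$, its derivatives of order at most $k$ are locally $O(\dist(\cdot,\Gamma)^{m-k})$.

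Let $\Delta(y)=\dist(y,M)$. The map $h_0$ is continuous and semialgebraic. By (S3), applied on $\R^N\times\R^N$, it is locally H\"older with a fixed exponent $\kappa\in(0,1]$. By (S2), its derivatives of order at most $k$ off $M$ are locally $O(\Delta^{-b})$, for a fixed $b$. Choose $m$ with $\kappa(m-k)-bk\ge2$.

Near a point of the submanifold $M$, let $H$ be any $\mathcal C^k$ extension of $G$. For $s\in[0,1]$, put $H_s=H+s(h_0-H)$. The point $(y,H_s(y))$ is at distance $O(\Delta^\kappa)$ from $\Gamma$, uniformly in $s$. We have
$$
\Psi_m(y,h_0(y))-\Psi_m(y,H(y))=\int_0^1\partial_h\Psi_m(y,H_s(y))\,\bigl(h_0(y)-H(y)\bigr)\,ds .
$$
This difference vanishes on $M$. Off $M$, its derivatives of order at most $k$ are $O(\Delta^{\kappa(m-k)-bk})$, hence $O(\Delta^2)$. So it is of class $\mathcal C^k$. It follows that $y\mapsto\Psi_m(y,h_0(y))$ is of class $\mathcal C^k$ on $\R^N$. This map is rational and extends $G$.
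\end{proof}

\subsection*{The embedding dimension}

\begin{thm}\label{embed}
Let $k$ be a natural number and $\X$ a separated algebraic space of finite type over $\R$, of dimension $d\ge1$.
\begin{enumerate}
\item If $k=0$, or if $\X$ is smooth, then $X$ has a closed $k$-regulous embedding in $\R^{2d+1}$.
\item If $\X$ is smooth, $X$ is compact and $2N>3d$, then every $\mathcal C^\infty$ embedding $X\to\R^N$ is a $\mathcal C^k$ limit of closed $k$-regulous embeddings. In particular, $X$ has such an embedding in $\R^{2d}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The Zariski closure in $\PP^{a-1}(\C)$ of the set of directions of secants of $Z(\C)$ has dimension at most $2d$. It contains the points at infinity of $Z$ and, in the smooth case, the tangent directions of $X$. The kernel of a general real linear map $\Phi\colon\A^a\to\A^{2d+1}$ avoids it. Such a map is proper and injective on $Z(\C)$, and is an immersion on $X$ in the smooth case. Lemma~\ref{inverse} applies.

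(2) Approximate the embedding, in the $\mathcal C^{k+1}$ topology on $X$, by a polynomial map $\Phi_0$. Let $\Phi=\Phi_0+P$, where $P$ is a small real polynomial map of degree at most $2$. Then $\Phi|_X$ is still an embedding.

Let $x\in X$, and let $z\in Z(\C)$ have a non-real coordinate $z_j$. The numbers $z_j-x_j$ and $(z_j-x_j)^2$ span $\C$ over $\R$. So the real linear map $P\mapsto P(z)-P(x)$ is onto $\C^N$, and the equation $\Phi(z)=\Phi(x)$ imposes $2N$ independent real conditions on $P$. The pairs $(x,z)$ form a semialgebraic set of dimension at most $3d<2N$. Hence a general $P$ satisfies none of these equations, and Lemma~\ref{inverse} applies. The last assertion follows from Whitney's embedding theorem.
\end{proof}

\begin{rem}
The union of the affine spans of the $d$-faces of a $(2d+2)$-simplex is an algebraic set of dimension $d$. By the van Kampen--Flores theorem, it has no topological embedding in $\R^{2d}$, so (1) is optimal for $k=0$. When $d$ is a power of $2$, the manifold $\PP^d(\R)$ does not embed in $\R^{2d-1}$, so the bound $2d$ in (2) is optimal. For $k\geq1$ and singular spaces there is no bound in terms of $d$: differentiating at the origin shows that the union of the axes of $\R^n$ requires $N\geq n$. We do not know whether the approximation in (2) holds for $d<N\le 3d/2$.
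\end{rem}

Benedetti and Marin \cite{BM} constructed singular rational models of $3$-manifolds up to homeomorphism. Nonsingular projective rational models do not exist in general \cite[Theorem~1.2]{Ko}. Among regulous closed sets, every finite order of smoothness can be reached.

\begin{cor}
Let $k\ge1$ be a natural number. Every closed connected $3$-manifold is $\mathcal C^k$-diffeomorphic to a $\mathcal C^k$ submanifold of $\R^5$ which is the zero set of a $k$-regulous function, and whose Zariski closure is birational to $\PP^3$ over $\R$.
\end{cor}

\begin{proof}
By \cite[Theorem~1.3]{Ko}, the manifold is the real locus of a real Moishezon manifold obtained from $\PP^3$ by real blowings up and down. By Artin's algebraization theorem \cite{Ar} and Galois descent, this is a smooth proper algebraic space $\X$ over $\R$, birational to $\PP^3$. Every closed $3$-manifold embeds smoothly in $\R^5$ \cite{Wa}, and Theorem~\ref{embed}(2) applies with $d=3$ and $N=5$. The resulting embedding and its inverse are rational by (R2), so the Zariski closure of the image is birational to $\X$. The image is a zero set by (R1).
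\end{proof}

\end{document}
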